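\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The least non-split prime and the degree of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the least prime that does not split completely in a number field $K$ of degree $l$. The Riemann hypothesis for $\zeta_K(s)$, of which proofs have recently appeared, gives a bound $c(\log d_K)^2/(l-1)^2$. The Fourier optimization method for character non-residues cannot give a constant below $c=1/4$. We obtain asymptotically $c=1/8$ when $\log d_K=o(l^2)$, and $c=1/(16\cos^2\frac{\pi}{k+2})$ when $\log d_K=o(l^{k/(k-1)})$. These constants, and a secondary term, are optimal in the continuous model of the explicit formula. For primitive fields of any fixed degree, including quadratic fields, we obtain $c=1/4+\epsilon$ with only $(\log X)^{O_\epsilon(1)}$ exceptions of discriminant up to $X$.
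\end{abstract}
\maketitle

\section{Introduction}
\subsection{Historical Background}
For an odd prime $p$, write $\N$ for the least quadratic non-residue modulo $p$. Burgess \cite{Bu} proved that $\N\ll p^{1/(4\sqrt e)+\epsilon}$, and Ankeny \cite{An} showed that GRH gives $\N\ll\log^2p$. The order of Ankeny's bound has not been lowered, and later work concerns the constant $c$ in $\N\le(c+o(1))\log^2p$. Bach \cite{Ba} obtained $c=1$; Lamzouri, Li and Soundararajan \cite{LLS} obtained $0.794$; and Carneiro, Milinovich, Quesada-Herrera and Ramos \cite{CMQR} obtained $0.7615$.

The last two papers do better for characters of higher order. For $a\ge0$, put
\begin{gather*}
J_a(g)=\int_{-\infty}^0g(v)e^{v/2}dv-\int_0^\infty\big(g_-(v)+ag_+(v)\big)e^{v/2}dv,\\
\CC(a)=\sup_g\frac{2\pi J_a(g)}{\|\hat g\|_1}.
\end{gather*}
Here $g\neq0$ is real, continuous and compactly supported, with $\hat g\in L^1$. The supremum is unchanged if $g$ is required to be smooth \cite[Theorem 4]{CMQR}. On GRH, a character modulo $q$ of fixed order $l$ has a non-residue below
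\begin{equation}\label{cmqr}
\Big(\CC\big(\tfrac1{l-1}\big)^{-2}+o(1)\Big)\log^2q
\end{equation}
by \cite[Theorem 6]{CMQR}. The same paper shows that $\CC$ is non-increasing, that $\CC(0)=2$, and that $\CC(1)^{-2}>0.7596$. The method therefore stops at $0.7596$ for quadratic characters, and at $1/4$ however large the order is.

\subsection{Generalization}
Now let $K$ be a number field of degree $l\ge2$ and absolute discriminant $d_K$. Let $\N$ be the least prime that does not split completely in $K$, and put
$$\LL=\frac{\log d_K}{l-1}.$$
Vaaler and Voloch \cite{VV} proved that $\N\le26l^2e^{\LL/2}$ when $d_K$ is large enough in terms of $l$. The main theorem of Li \cite{Li} is that
\begin{equation}\label{li}
\N\ll_\epsilon d_K^{\frac{1+\epsilon}{4A(l-1)}},\qquad\text{where } A\ge1-\sqrt{\tfrac2{l-1}}.
\end{equation}
Zaman \cite{Za} improved this to $A\ge1-2l^{-2/3}$. On GRH, Murty \cite{Mu} had earlier obtained $\N\ll\LL^2$.

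The standing of these results changed in 2026. First, following work of OpenAI and of Cureton and Thorner, Dedekind zeta functions were shown to have no zeros with $\Re s>7/8$; see Liu \cite{Liu1}. Alp\"oge and Claude then proved GRH for Dirichlet $L$-functions; see the account of Banks \cite{Banks}. Proofs of the following general statement, building on work of OpenAI, are given by Liu \cite{Liu2}.

\begin{thmA}
\textup{(i)} For every number field $K$, the non-trivial zeros of $\zeta_K(s)$ lie on $\Re s=1/2$.

\textup{(ii)} The Artin $L$-function of every non-trivial irreducible character of a finite Galois extension of $\Q$ is entire.
\end{thmA}

We use these recent preprints as a black box, and a reader who prefers may treat Theorem A as a hypothesis. In either case the bounds to be improved are those of Murty and (\ref{cmqr}), which are far stronger than (\ref{li}).

\subsection{On towers}
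A constant below $1/4$ is known in one limiting situation. Suppose that all $p\le y$ split completely in an infinite sequence of fields of root discriminant at most $e^{\LL}$. The inequality of Ihara \cite{Ih2}, as extended by Tsfasman and Vl\u adu\c t \cite{TV}, then gives $\sum_{p\le y}\log p/(\sqrt p-1)\le\LL/2$. Hence $y\le(1/16+o(1))\LL^2$, where the degree tends to infinity before $\LL$ does.

For curves over finite fields, the passage from Weil's bound to the corresponding limit was worked out by Ihara \cite{Ih1}, Drinfeld and Vl\u adu\c t, Serre and Oesterl\'e; see \cite{Se}. We borrow their idea of weighting the explicit formula by a non-negative cosine polynomial with non-negative coefficients. We use it to find how the constant falls from $1/4$ to $1/16$ for an individual number field.

\subsection{Statement of Results}
Throughout, we write
$$A_k=\cos\frac{\pi}{k+2}.$$
Our main result is proved in \S2.

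\begin{thm}\label{main}
Let $K$ be a number field of degree $l\ge2$, let $k\ge1$ be an integer, and suppose that $w=\min(\LL,\,l/\LL^{k-1})$ is at least $2$. Then
\begin{equation}\label{mainbound}
\N\le\left(\frac{\LL}{4A_k}\right)^2\left(1+\frac{\pi^2}{\log^2w}+O\Big(\frac1{\log^3w}\Big)\right),
\end{equation}
with an absolute implied constant.
\end{thm}

Thus, as $\LL\to\infty$, we have $\N\le(c+o(1))\big(\frac{\log d_K}{l-1}\big)^2$ with $c=1/4$ whenever $l\to\infty$, and with the following smaller values of $c$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\log d_K& o(l^2)&o(l^{3/2})&o(l^{4/3})&l^{1+o(1)}\\ \hline
c&1/8&(3-\sqrt5)/8&1/12&1/16
\end{array}
$$

The proof can avoid a thin set of primes, and this gives the following variants.

\begin{thm}\label{variants}
There is an absolute constant $w_0$ such that, when $w\ge w_0$, the right side of \textup{(\ref{mainbound})} also bounds

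\textup{(a)} the least prime that is unramified and does not split completely in $K$, provided that $K/\Q$ is Galois;

\textup{(b)} the least prime $p\nmid q$ outside a given subgroup of index $l$ in $(\Z/q\Z)^*$, where now $\LL=\log q$.
\end{thm}

For example, a character modulo $q$ whose order grows faster than $\log q$ has a non-residue below $(1/8+o(1))\log^2q$. This is half the limiting constant of \cite{LLS} and \cite{CMQR}.

Next we ask whether the explicit formula can give more. Suppose that the primes near $e^{|u|}$ have on average $1+P(u)$ factors of degree one in $K$. Replace sums over primes by integrals and discard terms of size $O(l)$. The explicit formula and the Riemann hypothesis then say that
\begin{equation}\label{model}
\int_\R F(u)P(u)\,2\cosh(u/2)\,du\le(l-1)\LL\,F(0)
\end{equation}
for all real, even, continuous, compactly supported $F$ with $\hat F\ge0$. Accordingly, we define a \emph{model of type $(l,\LL,y)$} to be an even measurable function $P:\R\to[-1,l-1]$ which equals $l-1$ for $|u|\le\log y$ and satisfies (\ref{model}) for all such $F$. In \S3 we show that both terms of Theorem \ref{main} are attained by models.

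\begin{thm}\label{limit}
Fix $k\ge1$ and $0<\epsilon<1$. Let $l=w\LL^{k-1}$, where $w\le\LL^{1-\epsilon}$ and $w$ is sufficiently large in terms of $k$ and $\epsilon$. Then there is a model of type $(l,\LL,y)$ with
$$y=\left(\frac{\LL}{4A_k}\right)^2\left(1+\frac{\pi^2-\epsilon}{\log^2w}\right).$$
\end{thm}

In \S4 we turn to fields of fixed degree. The first assertion below is the argument of \cite{CMQR} carried over to arbitrary fields. The second finds the rate at which $\CC(a)$ tends to $2$. That question was left open in \cite{CMQR}, where it is shown that $2-\CC(a)\ll1/|\log a|$.

\begin{thm}\label{fixed}
For fixed $l$ and $d_K\to\infty$, we have $\N\le(\CC(\frac1{l-1})^{-2}+o(1))\LL^2$. Moreover,
$$\CC(a)=2-\frac{\pi^2+o(1)}{\log^2a}\qquad\text{as }a\to0^+.$$
\end{thm}

Many fields of small degree can together play the part of one field of large degree. This takes us past the constant of Theorem \ref{fixed} outside a very sparse set. Call $K$ \emph{primitive} if its only subfields are $\Q$ and $K$.

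\begin{thm}\label{sparse}
Fix $l\ge2$, $k\ge2$ and $\epsilon>0$. All but $O_{l,k,\epsilon}((\log X)^{k-1})$ of the primitive fields of degree $l$ with $d_K\le X$ satisfy
$$\N\le(1+\epsilon)\left(\frac{\LL}{2A_k}\right)^2.$$
\end{thm}

In particular, the least quadratic non-residue modulo $p$ is at most $(1/2+\epsilon)\log^2p$ for all but $O_\epsilon(\log X)$ primes $p\le X$. It is at most $(1/4+\epsilon)\log^2p$ for all but $(\log X)^{O_\epsilon(1)}$ of them.

\begin{rmk}
One expects that $\N\ll_\epsilon\LL^{1+\epsilon}$. We fall short of this, and do not prove even $\N=o(\LL^2)$. Such a bound cannot follow from (\ref{model}) in any degree. Indeed $|F|\le F(0)$, so $l-1$ times the indicator function of $[-\log y,\log y]$ is a model whenever $1\le y\le\LL^2/16$. Note that Theorem \ref{limit} limits the method and does not construct number fields.
\end{rmk}

\begin{rmk}
Part (ii) of Theorem A is needed only for Theorem \ref{sparse} with $l>2$. Theorem \ref{variants}(b) and the quadratic case of Theorem \ref{sparse} use only Dirichlet $L$-functions. Remark \ref{halfplane} gives a form of Theorem \ref{main} that needs only a zero-free half-plane.
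\end{rmk}

\subsection{Notation}
We put $\hat F(t)=\int_\R F(u)e^{itu}du$ and $g_\pm=\max(\pm g,0)$. The norm $\|\cdot\|$ is that of $L^2(\R)$, and $p$ always denotes a prime. Implied constants in \S2 are absolute unless we say otherwise. In \S3 and \S4 they may depend on the parameters declared to be fixed.

\section{Working with the explicit formula}

For later use we work slightly more generally than with $\zeta_K(s)$. Let $E/\Q$ be a finite Galois extension, and let $\Phi\ne0$ be the character of a representation of its Galois group. \emph{We assume that all values of $\Phi$ are real and non-negative.} Let $D_\Phi$ be its Artin conductor, let $r_\Phi=\langle\Phi,1\rangle$, and write
$$-\frac{L'}{L}(s,\Phi)=\sum_{n\ge1}\frac{\Lambda_\Phi(n)}{n^s}.$$
The number $\Lambda_\Phi(p^j)/\log p$ is the average of $\Phi$ over a coset of an inertia group at $p$, so $\Lambda_\Phi(n)\ge0$. We have $\zeta_E(s)=\prod_\chi L(s,\chi)^{\chi(1)}$. Theorem A therefore shows that the non-trivial zeros of $L(s,\Phi)$ are of the form $\frac12+i\gamma$ with $\gamma$ real, and that its only pole is at $s=1$, of order $r_\Phi$.

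The main example is the permutation character on the embeddings of $K$. In that case $L(s,\Phi)=\zeta_K(s)$, $\Phi(1)=l$, $D_\Phi=d_K$ and $r_\Phi=1$, and we write $\Lambda_K$ for $\Lambda_\Phi$. We have $0\le\Lambda_K(n)\le l\Lambda(n)$, and $\Lambda_K(p)=l\log p$ exactly when $p$ splits completely.

\begin{lemma}\label{explicit}
Let $F$ be real, even, continuous, piecewise $C^2$ and compactly supported, with $\hat F\ge0$. Then
\begin{multline*}
2\sum_n\frac{\Lambda_\Phi(n)}{\sqrt n}F(\log n)\le F(0)\log D_\Phi+2r_\Phi\int_\R F(u)e^{u/2}du\\
+O\big(\Phi(1)(\|F\|_\infty+\|F'\|_\infty)\big).
\end{multline*}
\end{lemma}
\begin{proof}
Weil's explicit formula (see \cite[\S5.5]{IK} and \cite{Po}) reads
\begin{multline*}
\sum_\gamma\hat F(\gamma)=F(0)\log D_\Phi+2r_\Phi\int_\R F(u)e^{u/2}du\\
-2\sum_n\frac{\Lambda_\Phi(n)}{\sqrt n}F(\log n)+n_0W_0+n_1W_1.
\end{multline*}
Here $n_0$ and $n_1$ are the multiplicities of $1$ and $-1$ as eigenvalues of complex conjugation, so that $n_0+n_1=\Phi(1)$. With $\gamma_0$ denoting Euler's constant,
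$$W_j=-(\gamma_0+\log\pi)F(0)+2\int_0^\infty\frac{F(0)e^{-2u}-F(u)e^{-(j+1/2)u}}{1-e^{-2u}}\,du.$$
Thus $W_j\ll\|F\|_\infty+\|F'\|_\infty$. The sum over zeros is non-negative, and the lemma follows.
\end{proof}

If all primes up to $y$ split, most of their weight in Lemma \ref{explicit} lies at $\log n=\log y+O(1)$. We therefore want $F$ to be nearly as large there as it is at $0$. A positive definite function with narrow peaks only at $0$ and $\pm\log y$ reaches at most $F(0)/2$, and this is the source of the constant $1/4$. Further peaks at multiples of $\log y$ allow a larger value. They increase the polar term, but that term does not grow with the degree.

The next lemma combines the extremal cosine polynomial of Fej\'er \cite{Fe} with a function of Bohman \cite{Bo}, which is also familiar from Odlyzko's discriminant bounds. Compare Boas and Kac \cite{BK}.

\begin{lemma}\label{test}
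Let $k\ge1$ and $1\le T\le h$. There is an even, compactly supported $C^2$ function $F$ such that $F\ge0$, $\hat F\ge0$, $F(0)=1$, $\|F\|_\infty+\|F'\|_\infty\ll1$,
\begin{equation}\label{peak}
F(h+v)\ge A_k\Big(1-\frac{\pi^2v^2}{2T^2}\Big)\qquad\text{for all }v\in\R,
\end{equation}
and
\begin{equation}\label{polar}
\int_\R F(u)e^{u/2}du\ll T^{-3}e^{(kh+T)/2}.
\end{equation}
It vanishes for $|u|\ge kh+T$.
\end{lemma}
\begin{proof}
Let $b(x)=\sqrt2\cos\pi x$ for $|x|\le1/2$ and $b(x)=0$ otherwise. The function $B=b*b$ is even, of class $C^2$, and supported in $[-1,1]$. It satisfies $B\ge0$, $\hat B\ge0$ and $B(0)=1$. For every real $x$,
\begin{equation}\label{B1}
1-B(x)=\tfrac12\|b(\cdot+x)-b\|^2\le\tfrac12x^2\|b'\|^2=\tfrac12\pi^2x^2.
\end{equation}
Since $b$ vanishes linearly at $\pm1/2$, we have $B(x)\ll(1-|x|)^3$ on $[-1,1]$. Hence
\begin{equation}\label{B2}
\int_\R B(u/T)e^{u/2}du\ll T^{-3}\int_{-\infty}^T(T-u)^3e^{u/2}du\ll T^{-3}e^{T/2}.
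\end{equation}

Let $s_j=\sin\frac{(j+1)\pi}{k+2}$ for $0\le j\le k$ and $s_j=0$ otherwise. Put $S=\sum_js_j^2$ and $c_j=S^{-1}\sum_is_is_{i+j}$. Then $0\le c_j=c_{-j}\le c_0=1$. Since $s_{j-1}+s_{j+1}=2A_ks_j$ for $0\le j\le k$, we also have $c_1=A_k$. Define
$$F(u)=\sum_{|j|\le k}c_jB\Big(\frac{u-jh}{T}\Big),$$
so that
$$\hat F(t)=\frac TS\hat B(Tt)\Big|\sum_js_je^{ijht}\Big|^2\ge0.$$
As $T\le h$, at most two terms of $F$ are non-zero at any point, and only one at $u=0$. This gives $F(0)=1$ and the bounds for $F$ and $F'$. Keeping only the term $j=1$ and using (\ref{B1}) gives (\ref{peak}). Finally, (\ref{polar}) follows from (\ref{B2}), since $\sum_{|j|\le k}e^{jh/2}\ll e^{kh/2}$.
\end{proof}

\begin{prop}\label{key}
There are absolute constants $C$ and $w_0$ with the following property. Let $k$ and $q$ be positive integers, and let $w$ and $M$ be real numbers with
$$w_0\le w\le M,\qquad\log D_\Phi\le\Phi(1)M,\qquad\Phi(1)\ge r_\Phi wM^{k-1},$$
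and $\log q\le2M$. Then there is a prime $p\nmid q$ with $\Lambda_\Phi(p)\ne\Phi(1)\log p$ and
\begin{equation}\label{keybound}
p\le\left(\frac M{4A_k}\right)^2\left(1+\frac{\pi^2}{\log^2w}+\frac C{\log^3w}\right).
\end{equation}
\end{prop}
\begin{proof}
Let $y$ be the right side of (\ref{keybound}), and suppose that there is no such prime. Taking $w_0$ large in terms of $C$, we have $M/4\le\sqrt y\le M$. None of the implied constants below depends on $C$. Put
$$h=\log y-2,\qquad T=2\log w-6.$$
Then $1\le T\le h$, and we take $F$ from Lemma \ref{test}. Since $e^{h/2}\le M$, (\ref{polar}) gives
$$r_\Phi\int_\R F(u)e^{u/2}du\ll T^{-3}r_\Phi wM^k\le T^{-3}\Phi(1)M.$$
In Lemma \ref{explicit} we may drop any terms on the left, as they are non-negative. Dividing by $\Phi(1)$ and using $M\gg T^3$, we obtain
\begin{equation}\label{upper}
2\sum_{p\le y,\ p\nmid q}\frac{\log p}{\sqrt p}F(\log p)\le M\big(1+O(T^{-3})\big).
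\end{equation}
The condition $p\nmid q$ may be removed, because
$$\sum_{p\mid q}\frac{\log p}{\sqrt p}\le\sum_{p\le M}\frac{\log p}{\sqrt p}+\frac{\log q}{\sqrt M}\ll\sqrt M\ll MT^{-3}.$$

For $j=0$ and $j=2$, the prime number theorem and partial summation give
$$\sum_{p\le y}\frac{\log p}{\sqrt p}(\log p-h)^j=\sqrt y\int_0^\infty(2-v)^je^{-v/2}dv+O\Big(\frac{\sqrt y}{\log^3y}\Big).$$
The integral equals $2$ when $j=0$ and $8$ when $j=2$. Inserting (\ref{peak}) in (\ref{upper}), we find that
$$4A_k\sqrt y\Big(1-\frac{2\pi^2}{T^2}+O(T^{-3})\Big)\le M\big(1+O(T^{-3})\big).$$
Therefore
$$y\le\left(\frac M{4A_k}\right)^2\left(1+\frac{\pi^2}{\log^2w}+O\Big(\frac1{\log^3w}\Big)\right).$$
If $C$ is large enough, this contradicts the definition of $y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $w\ge w_0$, apply Proposition \ref{key} to $\zeta_K(s)$ with $M=\LL$ and $q=1$.

If $2\le w<w_0$, the assertion is only that $\N\ll\LL^2$. For $l\ge w_0$ this follows from Proposition \ref{key} with $k=1$, with $w_0$ in place of $w$, and with $M=\max(\LL,w_0)$. For the finitely many remaining degrees it follows from the first part of Theorem \ref{fixed}, which is proved independently in \S4.1, and from Hermite's finiteness theorem. \qed

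\subsection{Proof of Theorem \ref{variants}}
For (a), let $q$ be the product of the ramified primes. In a Galois field, a prime with ramification index $e\ge2$ divides $d_K$ to at least the power $l(1-1/e)\ge l/2$. Hence $\log q\le2\LL$, and Proposition \ref{key} applies with $M=\LL$.

For (b), let $\Phi$ be the sum of the $l$ characters of $\mathrm{Gal}(\Q(e^{2\pi i/q})/\Q)=(\Z/q\Z)^*$ that are trivial on the subgroup. Then $\Phi$ is $l$ times the indicator function of the subgroup, $r_\Phi=1$ and $D_\Phi\le q^l$. Apply Proposition \ref{key} with $M=\log q$. \qed

\begin{rmk}\label{halfplane}
Fix $k\geq1$ and $1/2<\theta<1$, and assume only that $\zeta_K(s)\ne0$ for $\Re s>\theta$. If $\LL\to\infty$ and $l/\LL^{k-1}\to\infty$, then
$$\N\le(1+o(1))\left(\frac{(1-\theta)\LL}{4A_k}\right)^{1/(1-\theta)}.$$
To see this, suppose that all $p\le y$ split completely, where $y^{1-\theta}=(1+\epsilon)(1-\theta)\LL/(4A_k)$. Take $F$ from Lemma \ref{test} with $h=\log y$ and $T$ a large constant. Following \cite{Po}, put $F_1(u)=F(u)/\cosh((\theta-\frac12)u)$.

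The function $\Re\int F_1(u)e^{(s-1/2)u}du$ is bounded and harmonic on the strip $1-\theta\le\Re s\le\theta$, and equals $\hat F(\Im s)\ge0$ on its boundary. It is therefore non-negative at every non-trivial zero, so the inequality of Lemma \ref{explicit} holds for $F_1$. Its left side is at least $(1+\epsilon)l\LL(1+O_\theta(T^{-2})+o(1))$. Its polar term is $O_{\theta,T}(y^{k(1-\theta)})=o(l\LL)$, so its right side is at most $(1+o(1))l\LL$. For large $T$ this is a contradiction.
\end{rmk}

\section{On the limit of the method}

\subsection{Preliminaries}
Let $\kappa(v)=\frac12e^{-v/2}$ for $v\ge0$ and $\kappa(v)=0$ for $v<0$. Given $H>0$, define
$$Q(f)=\int_0^\infty\kappa(v)\int_\R|f(x)f(x+H-v)|\,dx\,dv.$$
We first show that the test function of \S2 is essentially the best one with its support. An extension theorem will then convert this into a model.

\begin{lemma}\label{window}
If $g\in L^2(\R)$ is supported in an interval of length $V\ge1$, then
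$$\|\kappa*g\|\le\Big(1-\frac{2\pi^2}{V^2}+O(V^{-3})\Big)\|g\|.$$
\end{lemma}
\begin{proof}
Take the interval to be $I=[-V/2,V/2]$. We have
$$\|\kappa*g\|^2=\int_I\int_I\tfrac14e^{-|x-x'|/2}g(x)\overline{g(x')}\,dx\,dx'.$$
Let $\tau\in(0,\pi/V)$ solve $2\tau\tan(\tau V/2)=1$, so that $\tau=\pi/V+O(V^{-2})$. This choice makes $\int_{V/2}^\infty e^{-x/2}\cos\tau x\,dx$ vanish. Hence, for $x\in I$,
$$\int_I\tfrac14e^{-|x-x'|/2}\cos\tau x'\,dx'=\int_\R\tfrac14e^{-|x-x'|/2}\cos\tau x'\,dx'=\frac{\cos\tau x}{1+4\tau^2}.$$
Since $\cos\tau x>0$ on $I$, Schur's test gives $\|\kappa*g\|^2\le\|g\|^2/(1+4\tau^2)$.
\end{proof}

The next proof uses the localization by a quadratic partition of unity that is standard for Schr\"odinger operators.

\begin{lemma}\label{form}
Fix $k\ge1$ and $\delta>0$. Let $T$ be large, with $T\le(1-\delta)H$. If $f$ is supported in an interval of length $kH+T$, then
$$Q(f)\le A_k\Big(1-\frac{2\pi^2}{T^2}+O(T^{-9/4})\Big)\|f\|^2.$$
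\end{lemma}
\begin{proof}
We may assume that $f\ge0$, that $\|f\|=1$, that the interval is $[0,kH+T]$, and that
\begin{equation}\label{assume}
Q(f)\ge A_k(1-2\pi^2/T^2).
\end{equation}
Let $\varrho(x)$ be the distance from $x$ to $[0,T]+H\Z$. Put $a_0=T^{3/4}$, let $a$ be either $a_0$ or $3a_0$, and define
$$\vartheta(x)=\frac\pi2\min\Big(1,\Big(\frac{\varrho(x)}a-1\Big)_+\Big),\qquad f_1=f\cos\vartheta,\qquad f_2=f\sin\vartheta.$$
Since $\vartheta$ has period $H$, we have $Q(f)=Q(f_1)+Q(f_2)+E_a$, where
$$E_a=\int_0^\infty\kappa(v)\int_\R f(x)f(x+H-v)\big(1-\cos(\vartheta(x)-\vartheta(x-v))\big)dx\,dv.$$
The last factor is $O(v^2/a^2)$, so $E_a\ll a^{-2}$.

As $H-T>5a$, the function $f_1$ is supported in the $k+1$ intervals $jH+I$ with $0\le j\le k$, where $I=[-2a,T+2a]$. These intervals are more than $a$ apart. Let $g_j$ be the restriction of $f_1(\cdot+jH)$ to $I$. For $0\le v\le a$, the shift by $H-v$ pairs the $j$th interval only with the next one. The range $v>a$ contributes at most $e^{-a/2}$ to $Q(f_1)$. By Lemma \ref{window},
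$$Q(f_1)\le\sum_{j=0}^{k-1}\langle g_j,\kappa*g_{j+1}\rangle+e^{-a/2}\le\lambda\sum_{j=0}^{k-1}\|g_j\|\,\|g_{j+1}\|+e^{-a/2},$$
where $\lambda=1-2\pi^2/T^2+O(T^{-9/4})$. The adjacency matrix of a path with $k+1$ vertices has largest eigenvalue $2A_k$, so the last sum is at most $A_k\|f_1\|^2$.

Similarly, $f_2$ is supported in the $k$ intervals $jH+[T+a,H-a]$ with $0\le j<k$, which are also more than $a$ apart. Using only $\|\kappa*g\|\le\|g\|$, we get $Q(f_2)\le A_{k-1}\|f_2\|^2+e^{-a/2}$. (Here $A_0=0$.) Since $\|f_1\|^2+\|f_2\|^2=1$, it follows that
\begin{equation}\label{local}
Q(f)\le\lambda A_k-(\lambda A_k-A_{k-1})\|f_2\|^2+E_a+2e^{-a/2}.
\end{equation}
Note that $\lambda A_k-A_{k-1}\gg1$ for large $T$.

First take $a=a_0$. Then (\ref{assume}) and (\ref{local}) give $\|f_2\|^2\ll T^{-3/2}$, and so
$$\int_{\varrho(x)\ge2a_0}f(x)^2dx\ll T^{-3/2}.$$
Now take $a=3a_0$. If $0\le v\le a_0$ and $\vartheta(x)\ne\vartheta(x-v)$, then both $\varrho(x)$ and $\varrho(x+H-v)$ are at least $2a_0$. By the Cauchy--Schwarz inequality,
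$$E_a\ll a_0^{-2}T^{-3/2}+e^{-a_0/2}\ll T^{-3}.$$
Thus (\ref{local}) gives $Q(f)\le\lambda A_k+O(T^{-3})$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}
For $f\in L^2(\R)$ write $R_f(u)=\int f(x+u)\overline{f(x)}\,dx$. We use the extension theorem of Krein \cite{Kr} in the following form. Let $\phi$ be continuous on $\R$, and suppose that $\int\phi R_f\ge0$ for all $f$ supported in an interval of length $U$. Then on $(-U,U)$, $\phi$ agrees with the Fourier transform of a finite positive measure on $\R$.

Let $y$ be as in the theorem, and put
$$\eta=\frac1{\log^3w},\qquad H=\log y+\eta,\qquad U=2\log\frac{l\LL}\eta,\qquad T=U+\eta-kH.$$
Since $l\LL=w\LL^k$ and $H=2\log\LL+O(1)$, we have $T=2\log w+O(\log\log w)$ and $T\le(1-\epsilon/2)H$.

Let $c(u)=2\cosh(u/2)$ for $|u|\le H$ and $c(u)=0$ otherwise. If $f$ is supported in an interval of length $U+\eta$, then Lemma \ref{form} gives
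\begin{align}
\Big|\int cR_f\Big|&\le4e^{H/2}Q(f)+4\|f\|^2\notag\\
&\le\LL\Big(1-\frac{\epsilon}{2\log^2w}+O\big((\log w)^{-9/4}\big)\Big)\|f\|^2\le\LL\|f\|^2.\label{pd}
\end{align}
In the second step we used $\LL\ge w$ to absorb the term $4\|f\|^2$.

Let $m(u)=\eta^{-1}(1-|u|/\eta)_+$ and $\beta=\int m(u)e^{u/2}du\ge1$, and set
$$\phi=\LL m-\beta^{-1}m*c.$$
Let $f$ be supported in an interval of length $U$, and let $f_1$ be its convolution with $\eta^{-1}1_{[0,\eta]}$. Then $R_{f_1}=m*R_f$, so (\ref{pd}) gives
$$\int\phi R_f=\LL\|f_1\|^2-\beta^{-1}\int cR_{f_1}\ge0.$$
Krein's theorem provides a function $\phi_1$ which equals $\phi$ on $(-U,U)$ and is the Fourier transform of a finite positive measure. After symmetrizing the measure, we may assume that $\phi_1$ is real and even. Everywhere $|\phi_1|\le\phi(0)\le\LL/\eta$. Define
$$P(u)=(l-1)\frac{\LL m(u)-\phi_1(u)}{2\cosh(u/2)}.$$

We check that $P$ is a model. For $|u|<U$ the numerator of the fraction is $\beta^{-1}(m*c)(u)$. The convolution of $m$ with $2\cosh(u/2)$ is $2\beta\cosh(u/2)$. Hence $0\le P\le l-1$ in this range, and $P=l-1$ for $|u|\le H-\eta=\log y$. For $|u|\ge U$ we have $|P(u)|\le l\LL/(\eta e^{U/2})=1$.

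Finally, let $F$ be as in (\ref{model}). Since $\hat F\ge0$, we have $\int F\phi_1\ge0$ and $|F|\le F(0)$. Thus
$$\int F(u)P(u)\,2\cosh(u/2)\,du\le(l-1)\LL\int Fm\le(l-1)\LL F(0),$$
which is (\ref{model}). \qed

\section{Fields of Fixed Degree}

\subsection{Proof of Theorem \ref{fixed}}
Fix $l$, and put $a=1/(l-1)$. Fix $\epsilon>0$ and a real $g\in C_c^\infty(\R)$ with $J_a(g)>0$. Let $g^*$ be the inverse Fourier transform of $|\hat g|$, which is real, even and smooth, and put
$$G(u)=g^*(u)(1-|u|/V)_++\epsilon(1-|u|)_+^2.$$
The transform of the first term is the convolution of $|\hat g|$ with a Fej\'er kernel. It is non-negative, and tends uniformly to $|\hat g|$ as $V\to\infty$. The transform of the second term is $4\epsilon t^{-2}(1-t^{-1}\sin t)$. This is positive everywhere, and exceeds $|\hat g(t)|$ for large $|t|$. We may therefore fix $V$ so that $\hat G\ge|\hat g|$ on $\R$. Then
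\begin{equation}\label{threepeaks}
F(u)=G(u)+\tfrac12g(u-\log y)+\tfrac12g(-u-\log y)
\end{equation}
has $\hat F\ge0$. For large $y$ it satisfies $F(0)=\|\hat g\|_1/(2\pi)+\epsilon$.

Take $y=\N-1$, which we may assume tends to infinity. We have $\Lambda_K(n)=l\Lambda(n)$ for $n\le y$, and $0\le\Lambda_K(n)\le l\Lambda(n)$ always. By the prime number theorem, the left side in Lemma \ref{explicit} is at least
$$l\sqrt y\Big(\int_{-\infty}^0g(v)e^{v/2}dv-\int_0^\infty g_-(v)e^{v/2}dv+o(1)\Big).$$
The polar term is $\sqrt y\int_\R g(v)e^{v/2}dv+O(1)$. Subtracting it and dividing by $l-1$, we obtain
\begin{equation}\label{Jbound}
\sqrt y\,\big(J_a(g)+o(1)\big)\le\Big(\frac{\|\hat g\|_1}{2\pi}+\epsilon\Big)\LL.
\end{equation}
As $g$ and $\epsilon$ are arbitrary, this proves the first assertion.

Inserting (\ref{threepeaks}) in (\ref{model}) shows in the same way that (\ref{Jbound}) holds for models of type $(l,\LL,y)$ with $y\to\infty$. Given $0<\delta<1$, fix $l$ large in terms of $\delta$. Apply Theorem \ref{limit} with $k=1$ and $w=l$, and let $\LL\to\infty$. This gives
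$$\CC\Big(\frac1{l-1}\Big)\le2\Big(1+\frac{\pi^2-\delta}{\log^2l}\Big)^{-1/2}.$$
Since $\CC$ is monotonic, it follows that $\CC(a)\le2-(\pi^2+o(1))/\log^2a$ as $a\to0^+$.

For the reverse inequality, take $g(v)=B((v+2)/T)$, with $B$ as in the proof of Lemma \ref{test} and $T=2\log(1/a)$. Then $g\ge0$ and $\|\hat g\|_1=2\pi$. By (\ref{B1}) and (\ref{B2}),
$$\CC(a)\ge J_a(g)\ge2-\frac{4\pi^2}{T^2}-O\big(aT^{-3}e^{T/2}\big)=2-\frac{\pi^2}{\log^2a}-O\big(|\log a|^{-3}\big).$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{sparse}}
We square a sum of exceptional characters to produce a non-negative one, in the spirit of the Hal\'asz--Montgomery method \cite{Mo}. For a field $K$, let $\psi_K$ be the permutation character on its embeddings minus the trivial character. It is a real-valued character of degree $l-1$ and conductor $d_K$.

\begin{lemma}\label{square}
Let $K_1,\dots,K_R$ be primitive fields of degree $l$ with distinct Galois closures, and suppose that $\log d_{K_i}\le(l-1)M$ for each $i$. Then $\Phi=(\sum_i\psi_{K_i})^2$ is a non-negative character with
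$$\Phi(1)\ge Rr_\Phi\qquad\text{and}\qquad\log D_\Phi\le2M\Phi(1).$$
\end{lemma}
\begin{proof}
Let $\Gamma$ be the Galois group of the closure of $K_i$, and let $\Gamma_0$ be the subgroup fixing $K_i$. Then $\Gamma_0$ is maximal, and contains no non-trivial normal subgroup of $\Gamma$. An irreducible constituent of $\psi_{K_i}$ is non-trivial and has a non-zero vector fixed by $\Gamma_0$. If its kernel $N$ were non-trivial, this vector would be fixed by $N\Gamma_0=\Gamma$, which is impossible. So every constituent is faithful, and therefore determines the Galois closure.

It follows that the $\psi_{K_i}$ are pairwise orthogonal. With $\Psi=\sum_i\psi_{K_i}$, we get
$$r_\Phi=\langle\Psi,\Psi\rangle\le R(l-1)^2=\Phi(1)/R.$$

Let $W$ be a representation with character $\Psi$. The exponent of $p$ in its conductor is $\sum_{j\ge0}[I_0:I_j]^{-1}\operatorname{codim}W^{I_j}$, where the $I_j$ are the ramification groups at $p$. Since $W^{I_j}\otimes W^{I_j}\subset(W\otimes W)^{I_j}$, we have
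$$\operatorname{codim}(W\otimes W)^{I_j}\le2\dim W\cdot\operatorname{codim}W^{I_j}.$$
Hence $\log D_\Phi\le2\Psi(1)\sum_i\log d_{K_i}\le2M\Psi(1)^2$.
\end{proof}

Call a primitive field of degree $l$ exceptional if it violates the bound of Theorem \ref{sparse}. Put $\beta=(1+\epsilon)^{1/4}$, and fix $w\ge w_0$ so large that the last factor in (\ref{keybound}) is at most $\beta^2$.

Let $M\ge w$, and let $K_1,\dots,K_R$ be exceptional fields with distinct Galois closures, each with $M/\beta<\LL\le M$. Every prime
$$p\le\beta^2\left(\frac{2M}{4A_k}\right)^2$$
splits completely in all the $K_i$, and hence in their Galois closures. For these primes $\Lambda_\Phi(p)=\Phi(1)\log p$, with $\Phi$ as in Lemma \ref{square}. Proposition \ref{key}, applied with $2M$ in place of $M$ and with $q=1$, now forces
$$R<w(2M)^{k-1}.$$

Each Galois closure has $O_l(1)$ subfields. So there are $O(M^{k-1})$ exceptional fields with $M/\beta<\LL\le M$. We sum this over those $M=\beta^{-j}(\log X)/(l-1)$, with $j\ge0$, that are at least $w$. Since $k\ge2$, the total is $O((\log X)^{k-1})$. The fields not yet counted have $\LL<w$, and there are $O(1)$ of them by Hermite's theorem. \qed

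\begin{thebibliography}{99}
\bibitem{An} N. C. Ankeny, \emph{The least quadratic non residue}, Ann. of Math. 55 (1952), 65--72.
\bibitem{Ba} E. Bach, \emph{Explicit bounds for primality testing and related problems}, Math. Comp. 55 (1990), 355--380.
\bibitem{Banks} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.
\bibitem{BK} R. P. Boas and M. Kac, \emph{Inequalities for Fourier transforms of positive functions}, Duke Math. J. 12 (1945), 189--206.
\bibitem{Bo} H. Bohman, \emph{Approximate Fourier analysis of distribution functions}, Ark. Mat. 4 (1961), 99--157.
\bibitem{Bu} D. A. Burgess, \emph{The distribution of quadratic residues and non-residues}, Mathematika 4 (1957), 106--112.
\bibitem{CMQR} E. Carneiro, M. B. Milinovich, E. Quesada-Herrera and A. P. Ramos, \emph{Fourier optimization, the least quadratic non-residue, and the least prime in an arithmetic progression}, arXiv:2404.08380.
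\bibitem{Fe} L. Fej\'er, \emph{\"Uber trigonometrische Polynome}, J. Reine Angew. Math. 146 (1916), 53--82.
\bibitem{Ih1} Y. Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo 28 (1981), 721--724.
\bibitem{Ih2} Y. Ihara, \emph{How many primes decompose completely in an infinite unramified Galois extension of a global field?}, J. Math. Soc. Japan 35 (1983), 693--709.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Kr} M. G. Krein, \emph{Sur le probl\`eme du prolongement des fonctions hermitiennes positives et continues}, Dokl. Akad. Nauk SSSR 26 (1940), 17--22.
\bibitem{LLS} Y. Lamzouri, X. Li and K. Soundararajan, \emph{Conditional bounds for the least quadratic non-residue and related problems}, Math. Comp. 84 (2015), 2391--2412; corrigendum, 86 (2017), 2551--2554.
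\bibitem{Li} X. Li, \emph{The smallest prime that does not split completely in a number field}, Algebra Number Theory 6 (2012), 1061--1096; arXiv:1003.5718.
\bibitem{Liu1} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.
\bibitem{Liu2} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.
\bibitem{Mo} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.
\bibitem{Mu} V. K. Murty, \emph{The least prime which does not split completely}, Forum Math. 6 (1994), 555--565.
\bibitem{Po} G. Poitou, \emph{Sur les petits discriminants}, S\'eminaire Delange--Pisot--Poitou 18 (1976/77), exp. 6.
\bibitem{Se} J.-P. Serre, \emph{Rational Points on Curves over Finite Fields}, Soc. Math. France, 2020.
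\bibitem{TV} M. A. Tsfasman and S. G. Vl\u adu\c t, \emph{Infinite global fields and the generalized Brauer--Siegel theorem}, Mosc. Math. J. 2 (2002), 329--402.
\bibitem{VV} J. D. Vaaler and J. F. Voloch, \emph{The least nonsplit prime in Galois extensions of $\Q$}, J. Number Theory 85 (2000), 320--335.
\bibitem{Za} A. Zaman, \emph{The least unramified prime which does not split completely}, Forum Math. 30 (2018), 651--661; arXiv:1704.03451.
\end{thebibliography}

\end{document}
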